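\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F_N}
\newcommand{\D}{\mathsf D}
\newcommand{\A}{\mathcal A}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon_N}
\newcommand{\lr}{\mathrm{lr}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\textbf{Riesz-Kernel Stein Variational Gradient Descent:}\\
Sharp Renormalization and Last-Iterate Limits}
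\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Teolis and de Hoop proved that periodic Riesz Stein variational gradient
descent (SVGD) samples its target in a time-averaged, many-particle limit.
Their limit theorem has no rate, and their bound on the renormalization error
requires the singularity exponent $\sigma$ of the Stein kernel to be less
than $2$. We show that this error has exact order $N^{-1+\sigma/d}$ in the
whole range $0<\sigma<d$, and we deduce a convergence rate along almost every
deterministic trajectory. The rate is optimal in $N$ for a Sobolev
discrepancy. For smooth targets and observables it is faster than Monte Carlo
when $\sigma<d/2$. We then remove the time average. On the circle, with a
smooth target, the last iterate converges from every collision-free
configuration, uniformly in time. In dimension two it converges under a bound
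on the initial entropy alone, up to times of order $N^{1-\sigma/d}$. In every
dimension we prove propagation of chaos in relative entropy, which transfers
entropy convergence of the population flow to the last iterate at all
diverging times $o(N^{1-\sigma/d})$.
\end{abstract}

\section{Introduction}

A sampler for a density $\pi\propto e^{-V}$ must usually work from the score
$b=\nabla\log\pi$ alone. Stein variational gradient descent \cite{LW} does so
without randomness: $N$ particles follow a kernel-smoothed score and repel one
another through the gradient of the kernel. For a regular kernel and a fixed
time interval, their empirical measure approaches a gradient flow of the
relative entropy $\Ent(\cdot\mid\pi)$ as $N\to\infty$ \cite{Liu,LLN}. The
output of the algorithm, however, is a finite ensemble at a late time.

For smooth kernels, the first finite-particle rate is due to Shi and Mackey
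\cite{SM}. Banerjee, Balasubramanian and Ghosal \cite{BBG} differentiated the
entropy of the joint particle law and bounded the time-averaged squared kernel
Stein discrepancy by $O(1/T+1/N)$. The uniform-in-time estimates of \cite{BBK}
also concern time averages, except for special finite-rank kernels.

Kernels of Riesz type smooth less and are more coercive. Chizat, Colombo,
Colombo and Fern\'andez-Real \cite{CCCF} proved that their population flow
converges at a polynomial rate from data near the target. The corresponding
particle system was studied by Teolis and de Hoop \cite{TdH}, whose paper is
our starting point. They extended the joint-entropy method to the singular
interaction and obtained a qualitative time-averaged limit. They asked for a
rate above the logarithmic threshold, for a last-iterate theorem on
logarithmic time scales, and for a treatment of deterministic initial data.
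Last-iterate theorems have since been proved for modified algorithms, with
Langevin noise \cite{BK} or with a matrix kernel built from the spectrum of
the target \cite{TdH2}. We address the three questions for the unmodified
system.

\subsection{The particle system and its Stein energy}

Let $\kappa$ be the mean-zero kernel on $\T^d$ with Fourier coefficients
$(2\pi|k|)^{-2a}$, $k\ne0$. Throughout,
\[
 1<a<1+\frac d2,\qquad s:=2a-2,\qquad \sigma:=d-s\in(0,d),\qquad
 \eps:=N^{-s/d}=N^{-1+\sigma/d}.
\]
The particles solve
\begin{equation}\label{eq:system}
 \dot X_i=\frac1N\sum_{j\ne i}\A(X_i,X_j),\qquad
 \A(x,y):=\nabla\kappa(y-x)+\kappa(y-x)b(y),
\end{equation}
in the set $\mathcal D_N$ of configurations of $N$ distinct points. We write
$\Phi_t$ for the flow, $\mu_{\bm x}=N^{-1}\sum_i\delta_{x_i}$, and
$\mu_t=\mu_{\Phi_t\bm x}$. If the initial configuration has law $P_0^N$, then
$P_t^N$ is its law at time $t$ and
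$H_N(t):=N^{-1}\Ent(P_t^N\mid\pi^{\otimes N})$. The population equation is
\begin{equation}\label{eq:population}
 \partial_t\rho+\nabla\cdot(\rho v)=0,\qquad
 v(x)=\int\A(x,y)\rho(y)\dd y .
\end{equation}

For vector fields $u,u'$ define the kernels
\begin{gather*}
 \mathsf C_u(x,y):=(u(x)-u(y))\cdot\nabla\kappa(y-x),\qquad
 \mathsf M_{u,u'}(x,y):=u(x)\cdot u'(y)\,\kappa(y-x),\\
 \Gamma_u(x,y):=u(x)\cdot\A(x,y).
\end{gather*}
With $G_0:=-\Delta\kappa$, the Stein kernel and the off-diagonal Stein energy
are
\begin{gather*}
 G_\pi(x,y):=\pi(x)^{-1}\nabla_x\cdot\bigl(\pi(x)\A(x,y)\bigr)
 =G_0(y-x)+\mathsf C_b(x,y)+\mathsf M_{b,b}(x,y),\\
 \F(\bm x):=\frac1{2N^2}\sum_{i\ne j}G_\pi(x_i,x_j).
\end{gather*}
The kernel $G_\pi$ is symmetric and blows up like $|x-y|^{-\sigma}$. The
energy $\F$ governs the entropy through $H_N'=-2\E\F$, but it takes negative
values. It is shown in \cite{TdH} that $\inf\F\to0$, and that
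$\inf\F\ge-C\eps$ when $\sigma<2$.

\subsection{The two-scale Liouville argument}

The proof of the latter bound in \cite{TdH} subtracts a positive kernel from
$G_\pi$ and needs the remainder to be bounded, which fails for $\sigma\ge2$.
We instead split both $G_0$ and $\kappa$ at a length $\ell$. At short range
the target-dependent terms are smaller than the positive principal part by a
factor $\ell^2$. At long range they are operators of lower order. Neither
comparison involves the threshold $\sigma=2$. Truncating a Riesz kernel
through a mixture of scales is a known device in the translation-invariant
theory; see Hess-Childs, Rosenzweig and Serfaty \cite{HRS}. The order $\eps$
is also known in that setting \cite{HSSS}.

The resulting estimate is coercive, so it absorbs every kernel $\Gamma_u$ up
to a weak norm. This allows us to run the relative entropy method for
propagation of chaos \cite{JW} without noise. The modulated-energy method
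\cite{Ser,NRS} meets a discrete trace term here, as explained in \cite{TdH},
and that term does not arise in our argument. We also use the Jacobian of the
flow in place of the averaged entropy identity, as in the integral fluctuation
relations of statistical mechanics \cite{Jar}. This makes the sampling bounds
pathwise.

\subsection{Main results and proof mechanism}

We prove that $-\inf\F\asymp\eps$ for all $0<\sigma<d$, and that
\[
 \frac1T\int_0^T\D_N(\Phi_t\bm x)\dd t\le C\Bigl(\frac{h_N(\bm x)}T+\eps\Bigr).
\]
Here $\D_N$ dominates the squared $H^{1-a}$ distance to $\pi$ at resolution
$N^{-1/d}$. The defect $h_N$ is finite almost everywhere, and its mean is
controlled by $H_N(0)$. The linearized flow damps smooth modes, and they are
forced only quadratically. Their error is therefore of the order of $\D_N$
and not of its square root.

For the last iterate, the strongest statement one could hope for is that
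$\mu_{t_N}\to\pi$ for \emph{every} sequence $t_N\to\infty$ when $H_N(0)$ is
bounded. For smooth targets we prove it when $d=1$, with no entropy
hypothesis, and when $d=2$ for $t_N\le c\,\eps^{-1}\log N$. For the uniform
target we prove it in every dimension. For general targets and $d\ge3$ we
need the population flow to converge in entropy, and $t_N=o(\eps^{-1})$. The
remaining cases are open.

Sections \ref{sec:structure} and \ref{sec:liouville} prove the static and the
time-averaged estimates. Section \ref{sec:chaos} treats propagation of chaos,
Section \ref{sec:linear} smooth observables, and Section \ref{sec:last} the
last iterate from general data.

\section{Setting and theorem statements}

\subsection{The target and the resolved discrepancy}

\begin{assumption}[Target]\label{ass}
$V\in H^{r+2}(\T^d)$ for some $r>d/2$.
\end{assumption}

This is equivalent to the assumption in \cite{TdH} and is always in force.
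When $V$ is smooth we are free to choose any $r>d/2$. Constants depend only on
$d,a,\pi$ and the Sobolev indices involved, unless stated otherwise. We always
assume that $N$ exceeds such a constant. We take three facts from earlier
work.

\begin{proposition}[{\cite[Theorem 2.2(1), Propositions 3.1 and 7.1]{TdH}}]
\label{prop:known}
\leavevmode
\begin{enumerate}
\item Solutions of \eqref{eq:system} that start in $\mathcal D_N$ are global
and stay in $\mathcal D_N$.
\item $G_\pi(x,y)\ge c|x-y|^{-\sigma}$ when $|x-y|$ is small.
\item $\iint G_\pi(x,y)f(x)f(y)\dd x\dd y\ge c_1\|f\|_{H^{-s/2}}^2$ for smooth
$f$ of mean zero.
\end{enumerate}
\end{proposition}

Here $|z|$ is the distance to the origin in $\T^d$. Part (3) is also
\cite[Lemma 4.2]{CCCF}. Since $\kappa\in W^{2,1}$, integration by parts gives,
for every $x$,
\begin{equation}\label{eq:centering}
 \int\A(x,y)\pi(y)\dd y=0,\qquad\int G_\pi(x,y)\pi(y)\dd y=0 .
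\end{equation}

Let $\jb k=(1+|2\pi k|^2)^{1/2}$ and let $p_t$ be the periodic heat kernel.
For $0<\ell\le1$ put $\omega_\ell(k):=\jb k^{-s}(1+\ell\jb k)^{s-2r}$ and
\[
 \|f\|_\ell^2:=\sum_k\omega_\ell(k)|\hat f(k)|^2,\qquad
 \|f\|_{\ell,-}^2:=\sum_k\frac{\omega_\ell(k)}{\jb k^2}|\hat f(k)|^2,\qquad
 J_\ell:=\int_0^{2\ell^2}t^{s/2-1}p_t\dd t .
\]
Thus $\|\cdot\|_\ell$ is the $H^{1-a}$ norm with the frequencies above
$1/\ell$ damped. It is finite on measures, and
$c\|f\|_{H^{-r}}\le\|f\|_\ell\le\|f\|_{H^{-s/2}}$. For a bounded probability
density $\rho$ define
\[
 I_\ell(\bm x):=\frac1{N^2}\sum_{i\ne j}J_\ell(x_i-x_j),\qquad
 \D_\ell(\bm x,\rho):=\|\mu_{\bm x}-\rho\|_\ell^2+I_\ell(\bm x)+\ell^s .
\]
The term $I_\ell$ penalizes close pairs. Finally, $\ell_N:=N^{-1/d}$, so that
$\ell_N^s=\eps$, and $\D_N(\bm x):=\D_{\ell_N}(\bm x,\pi)$.

\subsection{Sharp renormalization and long-time sampling}

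The first theorem answers the first question of \cite{TdH} and shows that the
exponent cannot be improved.

\begin{theorem}[Sharp Onsager bound]\label{thm:onsager}
For every $0<\sigma<d$ and $\bm x\in\mathcal D_N$,
\begin{equation}\label{eq:onsager}
 c\,\D_N(\bm x)-C\eps\le\F(\bm x)\le C\,\D_N(\bm x),\qquad
 -C\eps\le\inf_{\mathcal D_N}\F\le-c\,\eps .
\end{equation}
Moreover,
\begin{equation}\label{eq:metrics}
 \|\mu_{\bm x}-\pi\|_{\ell_N}^2\ge c\,\eps,\qquad
 W_2(\mu_{\bm x},\pi)^{\max\{2,s\}}\le C\,\D_N(\bm x).
\end{equation}
\end{theorem}

Define the \emph{defect} of an initial configuration by
\[
 h_N(\bm x):=\sup_{n=0,1,2,\dots}
 \Bigl\{2\int_0^n\F(\Phi_t\bm x)\dd t-\frac nN\Bigr\}\in[0,\infty].
\]

\begin{theorem}[Pathwise sampling rates]\label{thm:pathwise}
Let $0<\sigma<d$.
\begin{enumerate}
\item $\pi^{\otimes N}(h_N>z)\le e^{-Nz}$ for $z\ge0$. In particular $h_N$ is
finite almost everywhere. For every initial law, $\E h_N\le2H_N(0)+2/N$.
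\item For every $\bm x\in\mathcal D_N$ and $T\ge1$,
\begin{equation}\label{eq:pathwise}
 \frac1T\int_0^T\D_N(\Phi_t\bm x)\dd t
 \le C\Bigl(\frac{h_N(\bm x)}T+\eps\Bigr).
\end{equation}
\item If $V$ is smooth and $q>d/2+2a$, then also
\begin{equation}\label{eq:super}
 \frac1T\int_0^T\|\mu_t-\pi\|_{H^{-q}}\dd t
 \le C\Bigl(\frac{1+h_N(\bm x)}T+\eps\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

By \eqref{eq:metrics}, no configuration of $N$ points improves on the order
$\eps$ in \eqref{eq:pathwise}. The norm in \eqref{eq:super} is not squared.
When $\sigma<d/2$, the ensemble at a typical late time therefore integrates
smooth functions with error $o(N^{-1/2})$.

\begin{corollary}[Averaged and stationary laws]\label{cor:laws}
For every initial law and $T\ge1$,
\[
 \frac1T\int_0^T\E\,W_2(\mu_t,\pi)^{\max\{2,s\}}\dd t
 \le C\Bigl(\frac{H_N(0)}T+\eps\Bigr).
\]
Every invariant law $Q\ll\pi^{\otimes N}$ satisfies $\E_Q\D_N\le C\eps$,
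whether or not its entropy is finite.
\end{corollary}

This gives rates in Theorem 2.4 and Corollary 2.5 of \cite{TdH}. For $a\ge2$
the limiting $W_2$ error is $O(N^{-1/d})$, the optimal quantization order.

\begin{remark}
For $d\ge2$ the exceptional null set in Theorem \ref{thm:pathwise} can be
nonempty. If $V$ is even in the last coordinate, particles that start where
this coordinate vanishes stay there, and hence stay far from $\pi$.
\end{remark}

\subsection{Last-iterate limits}

The next theorem requires no closeness to the target and no independence.

\begin{theorem}[Last iterate from general data]\label{thm:last}
Let $V$ be smooth, $\bm x\in\mathcal D_N$, $h=h_N(\bm x)$ and $t\ge1$.
\begin{enumerate}
\item If $d=1$, then $\|\mu_t-\pi\|_{H^{-a}}^2\le C(1/t+\eps)$.
\item If $d=2$, then
$\|\mu_t-\pi\|_{H^{-a}}^2\le Ce^{C(h+\eps t)}(h/t+\eps)$.
\item If $\pi$ is uniform, $d$ is arbitrary and $q>d/2+1$, then
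$\|\mu_t-\pi\|_{H^{-q}}^2\le C(h/t+\eps)$.
\end{enumerate}
\end{theorem}

If $H_N(0)$ is bounded, then $h_N$ is bounded in probability. So
$\mu_{t_N}\to\pi$ in probability for every $t_N\to\infty$ in cases (1) and
(3). In case (2) the same holds provided $t_N\le c\,\eps^{-1}\log N$.

\begin{theorem}[Propagation of chaos]\label{thm:chaos}
Let $d\ge1$ and $0<\sigma<d$. Let $\rho\in C([0,\infty);H^{r+2})$ be a
strictly positive probability solution of \eqref{eq:population}, and put
$\mathcal H_N(t):=N^{-1}\Ent(P_t^N\mid\rho_t^{\otimes N})$. The constants and
the lower bound on $N$ may now depend on $\rho$, and in (1) on $T$.
\begin{enumerate}
\item $\mathcal H_N(t)\le C(\mathcal H_N(0)+\eps)$ for $0\le t\le T$.
\item If $\rho_t\to\pi$ in $H^{r+2}$, then
$\mathcal H_N(t)\le C(\mathcal H_N(0)+(1+t)\eps)$ for all $t\ge0$.
\item If $\Ent(\rho_t\mid\pi)\to0$ and $\mathcal H_N(0)\to0$, then
$H_N(t_N)\to0$ whenever $t_N\to\infty$ and $t_N=o(N^{1-\sigma/d})$. In
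particular $\mu_{t_N}\to\pi$ in probability.
\end{enumerate}
\end{theorem}

The hypotheses of (2) are known to hold near the target. Let $\gamma>d/2+2$
and $V\in H^{\gamma+a}$, and let $\rho_0\in H^\gamma$ be positive. Suppose that
$\Ent(\rho_0\mid\pi)$ is below a threshold depending on $d,a,\gamma,V$ and
$\|\rho_0\|_{H^\gamma}$. By \cite[Theorem 2.2]{CCCF}, the solution is then
global and
\begin{equation}\label{eq:cccf}
 \|\rho_t-\pi\|_{H^\beta}^2\le C(1+t)^{-(\gamma-\beta)/(a-1)}
 \qquad(0\le\beta\le\gamma).
\end{equation}

\begin{corollary}[Last-iterate rate near the target]\label{cor:local}
For such data and $P_0^N=\rho_0^{\otimes N}$, the law $P_{t,1}^N$ of one
particle satisfies
\[
 \|P_{t,1}^N-\pi\|_{\mathrm{TV}}^2
 \le C\bigl((1+t)^{-\gamma/(a-1)}+(1+t)N^{-1+\sigma/d}\bigr)\qquad(t\ge0).
\]
\end{corollary}

This is the link between \cite{CCCF} and the particle system that \cite{TdH}
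asks for, on a polynomial time scale in place of a logarithmic one.

\section{Two-scale structure of the Stein energy}\label{sec:structure}

For a kernel $K$ we use the full and the off-diagonal pairings
\[
 K(f\otimes g):=\iint K(x,y)\dd f(x)\dd g(y),\qquad
 [K]_\nu:=\iint_{x\ne y}K(x,y)\dd\nu(x)\dd\nu(y).
\]
A function of one variable is identified with the kernel obtained by
evaluating it at $y-x$. Symmetrization and \eqref{eq:centering} give
\begin{equation}\label{eq:sym}
 [\Gamma_u]_\nu=\tfrac12[\mathsf C_u]_\nu+[\mathsf M_{u,b}]_\nu,\qquad
 2\F(\bm x)=[G_\pi]_{\mu_{\bm x}-\pi}.
\end{equation}

\subsection{Splitting the kernels}

\begin{lemma}[Heat splitting]\label{lem:split}
For $0<\ell\le1$ we can write
\[
 G_0=G_0^{\lr}+\psi_0-c'\ell^s,\qquad
 \kappa=\kappa^{\lr}+\psi_1-c''\ell^{2a},
\]
where all four functions are even, $G_0^\lr$ and $\kappa^\lr$ have mean zero,
and $\psi_0,\psi_1\ge0$. Uniformly in $\ell$ and $k\ne0$,
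\begin{gather}
 \widehat{G_0^\lr}(k)\asymp\omega_\ell(k),\qquad
 \widehat{\kappa^\lr}(k)\asymp\jb k^{-2}\omega_\ell(k),\qquad
 \sum_k\omega_\ell(k)\le C\ell^{s-d},\label{eq:symbols}\\
 \psi_0\le CJ_\ell,\qquad J_\ell\le C\psi_0+C\ell^sp_{2\ell^2},\qquad
 \psi_1+|z||\nabla\psi_1|\le C\ell^2J_\ell .\label{eq:short}
\end{gather}
Also $\int J_\ell=C\ell^s$, and $\psi_0(z)\ge c|z|^{-\sigma}$ for
$0<|z|\le\ell$.
\end{lemma}

\begin{proof}
The kernels $G_0$ and $\kappa$ equal
$\Gamma(\beta)^{-1}\int_0^\infty t^{\beta-1}(p_t-1)\dd t$ with
$\beta=a-1=s/2$ and $\beta=a$, respectively. Insert the factor
$\chi(t)=\min\{t/\ell^2,1\}^{r-s/2}$ in this integral to define the long-range
parts, and let
\[
 \psi_0,\ \psi_1:=\frac1{\Gamma(\beta)}\int_0^{\ell^2}
 t^{\beta-1}(1-\chi(t))p_t\dd t
\]
for the two values of $\beta$. With $\lambda=2\pi|k|$, the long-range Fourier
coefficient is
\[
 \frac{\lambda^{-2\beta}}{\Gamma(\beta)}\int_0^\infty
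 t^{\beta-1}\min\Bigl\{\frac t{(\ell\lambda)^2},1\Bigr\}^{r-s/2}e^{-t}\dd t
 \asymp\lambda^{-2\beta}(1+\ell\lambda)^{s-2r}.
\]
The sum in \eqref{eq:symbols} is bounded by splitting at $|k|=1/\ell$ and
using $s<d<2r$.

The first bound in \eqref{eq:short} is clear. For the second, note that
$1-\chi\ge c$ on $(0,\ell^2/2]$ and that $p_t\le2^dp_{2\ell^2}$ on
$[\ell^2/2,2\ell^2]$. The third follows from $t^{a-1}\le\ell^2t^{s/2-1}$ for
$t\le\ell^2$ and from $p_t+|z||\nabla p_t|\le Cp_{2t}$, which holds term by
term in the periodized Gaussian. The lower bound on $\psi_0(z)$ comes from the
range $|z|^2/4\le t\le|z|^2/2$.
\end{proof}

For a kernel $K$ built from $G_0$ and $\kappa$, let $K^\lr$ be the kernel
built in the same way from $G_0^\lr$ and $\kappa^\lr$. It is continuous by
\eqref{eq:symbols}. Put $K^\sr=K-K^\lr$.

\begin{lemma}[Lower-order kernels]\label{lem:lower}
Let $\|u\|_{H^{r+1}},\|u'\|_{H^{r+1}}\le1$, and let $K=\mathsf C_u$ or
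$K=\mathsf M_{u,u'}$. For finite signed measures $f,g$,
\begin{equation}\label{eq:lower}
 |K^\lr(f\otimes g)|\le C\|f\|_\ell\|g\|_{\ell,-},\qquad
 |K^\sr(x,y)|\le C\ell^2J_\ell(x-y)+C\ell^{2a}.
\end{equation}
If $\ell\ge\ell_N$ and $\nu=\mu_{\bm x}-\rho$, where $\rho$ is a bounded
probability density, then
\begin{equation}\label{eq:lower-off}
 \bigl|[K]_\nu-K^\lr(\nu\otimes\nu)\bigr|
 \le C\bigl(\ell^2I_\ell(\bm x)+\|\rho\|_\infty\ell^s\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The norms dual to $\|\cdot\|_\ell$ and $\|\cdot\|_{\ell,-}$ are uniformly
equivalent to
\[
 \|\phi\|_{H^{s/2}}+\ell^{r-s/2}\|\phi\|_{H^r}\quad\text{and}\quad
 \|\phi\|_{H^{s/2+1}}+\ell^{r-s/2}\|\phi\|_{H^{r+1}}.
\]
Since $r+1>d/2$, multiplication by $u$ is bounded on $H^q$ for
$0\le q\le r+1$. By duality it is bounded for $\|\cdot\|_\ell$ and
$\|\cdot\|_{\ell,-}$, uniformly in $\ell$. The symbols of $\kappa^\lr$ and
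$\nabla\kappa^\lr$ are $O(\jb k^{-1}\omega_\ell)$. Hence
\begin{align*}
 |\mathsf C_u^\lr(f\otimes g)|
 &\le C\|uf\|_\ell\|g\|_{\ell,-}+C\|f\|_\ell\|ug\|_{\ell,-},\\
 |\mathsf M_{u,u'}^\lr(f\otimes g)|&\le C\|uf\|_\ell\|u'g\|_{\ell,-},
\end{align*}
which proves the first bound. The second follows from \eqref{eq:short},
because $u$ and $u'$ are bounded and Lipschitz.

The pairings $[K^\lr]_\nu$ and $K^\lr(\nu\otimes\nu)$ differ by
$N^{-2}\sum_iK^\lr(x_i,x_i)$. By \eqref{eq:symbols} this is
$O(N^{-1}\ell^{s-d})=O(\ell^s)$. To bound $[K^\sr]_\nu$, integrate the
pointwise estimate against $(\mu_{\bm x}+\rho)^{\otimes2}$ off the diagonal,
and recall that $\|\rho\|_\infty\ge1$.
\end{proof}

In particular,
\begin{equation}\label{eq:Gsr}
 |G_\pi^\sr(x,y)-\psi_0(x-y)|\le C\ell^2J_\ell(x-y)+C\ell^s,\qquad
 \sup_x\int|G_\pi^\sr(x,y)|\dd y\le C\ell^s .
\end{equation}

\subsection{Coercivity}

\begin{lemma}[Long-range coercivity]\label{lem:coercive}
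There is $\ell_0>0$ such that, for $\ell\le\ell_0$ and measures $f,g$ of total
mass zero,
\[
 G_\pi^\lr(f\otimes f)\ge c\|f\|_\ell^2,\qquad
 |G_\pi^\lr(f\otimes g)|\le C\|f\|_\ell\|g\|_\ell .
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:symbols} and \eqref{eq:lower}. For the
lower bound write $f=f_1+f_2$, where $f_1$ carries the frequencies
$\jb k\le\Lambda$. Proposition \ref{prop:known}(3), \eqref{eq:Gsr} and Schur's
test give
\[
 G_\pi^\lr(f_1\otimes f_1)\ge c_1\|f_1\|_{H^{-s/2}}^2-C\ell^s\|f_1\|_{L^2}^2
 \ge\bigl(c_1-C(\ell\Lambda)^s\bigr)\|f_1\|_{H^{-s/2}}^2 .
\]
We have $\|f_2\|_{\ell,-}\le\Lambda^{-1}\|f_2\|_\ell$ and
$G_0^\lr(f_1\otimes f_2)=0$. Hence \eqref{eq:symbols} and \eqref{eq:lower}
yield
\[
 G_\pi^\lr(f_2\otimes f_2)\ge\Bigl(c-\frac C\Lambda\Bigr)\|f_2\|_\ell^2,\qquad
 |G_\pi^\lr(f_1\otimes f_2)|\le\frac C\Lambda\|f_1\|_\ell\|f_2\|_\ell .
\]
Choose $\Lambda$ large and then $\ell_0$ small.
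\end{proof}

\begin{proposition}[Two-scale estimate]\label{prop:twoscale}
After decreasing $\ell_0$, the following holds for $\ell_N\le\ell\le\ell_0$.
For every bounded probability density $\rho$, with $\nu=\mu_{\bm x}-\rho$,
\begin{gather}
 c\,\D_\ell(\bm x,\rho)-C\|\rho\|_\infty\ell^s\le[G_\pi]_\nu
 \le C\,\D_\ell(\bm x,\rho)+C\|\rho\|_\infty\ell^s,\label{eq:twoscale}\\
 |[\Gamma_u]_\nu|\le C\|u\|_{H^{r+1}}\bigl(\|\nu\|_\ell\|\nu\|_{\ell,-}
 +\ell^2I_\ell+\|\rho\|_\infty\ell^s\bigr).\label{eq:gamma}
\end{gather}
\end{proposition}

\begin{proof}
Estimate \eqref{eq:gamma} follows from \eqref{eq:sym} and Lemma
\ref{lem:lower}. Next put $I'=N^{-2}\sum_{i\ne j}\psi_0(x_i-x_j)$. The
diagonal of $G_0^\lr$ contributes $O(\ell^s)$, and
$[\psi_0]_\nu=I'+O(\|\rho\|_\infty\ell^s)$. With \eqref{eq:lower-off} we get
\[
 [G_\pi]_\nu=G_\pi^\lr(\nu\otimes\nu)+I'
 +O\bigl(\ell^2I_\ell+\|\rho\|_\infty\ell^s\bigr).
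\]
By \eqref{eq:short}, $I'\le CI_\ell$, and conversely
\[
 I_\ell\le CI'+C\ell^s\|p_{\ell^2}*\mu_{\bm x}\|_{L^2}^2
 \le CI'+C\|\nu\|_\ell^2+C\|\rho\|_\infty\ell^s .
\]
The last step uses $\ell^s|\widehat{p_{\ell^2}}(k)|^2\le C\omega_\ell(k)$.
Lemma \ref{lem:coercive} now gives \eqref{eq:twoscale}, since the error
$\ell^2I_\ell$ can be absorbed for small $\ell_0$.
\end{proof}

\subsection{Sharpness and comparison of metrics}

\begin{proof}[Proof of Theorem \ref{thm:onsager}]
Take $\rho=\pi$ and $\ell=\ell_N$ in \eqref{eq:twoscale}. This proves
\eqref{eq:onsager}, except for the upper bound on $\inf\F$. For that bound we
use stratified sampling.

Divide $\T^d$ into cubes of side $\lfloor N^{1/d}\rfloor^{-1}$, listed so that
consecutive cubes are adjacent. Each has $\pi$-mass at least $N^{-1}\min\pi$.
Going through the list, cut $\pi$ into measures $\pi_1,\dots,\pi_N$ of mass
$1/N$, sharing the mass of a cube proportionally when needed. Each $\pi_i$
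draws on a bounded number of consecutive cubes, so its support has diameter at
most $C\ell_N$. Let $Y_i\sim N\pi_i$ be independent. By \eqref{eq:centering}
and Proposition \ref{prop:known}(2),
\[
 2\E\F(\bm Y)=\sum_{i\ne j}G_\pi(\pi_i\otimes\pi_j)
 =-\sum_iG_\pi(\pi_i\otimes\pi_i)\le-cN^{-1}\ell_N^{-\sigma}=-c\,\eps .
\]

For the first bound in \eqref{eq:metrics}, use cubes of side
$\lceil(2N)^{1/d}\rceil^{-1}$. At least half of them have no particle in their
interior. Place a rescaled copy of a fixed smooth nonnegative bump in each of
these, and let $\phi$ be the sum. Then $\int\phi\dd(\pi-\mu_{\bm x})\ge c$ and
$\|\phi\|_{H^q}\le C_q\ell_N^{-q}$ for $q\ge0$. So the norm of $\phi$ dual to
$\|\cdot\|_{\ell_N}$ is at most $C\ell_N^{-s/2}$, as required.

For the second bound we use Peyre's inequality \cite{Pey}: if a probability
density $\rho$ is at least $m>0$, then
$W_2(\rho,\rho')\le2m^{-1/2}\|\rho-\rho'\|_{\dot H^{-1}}$. For
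$\ell_N\le\theta\le1$ and $\nu=\mu_{\bm x}-\pi$ it gives
\[
 W_2(\mu_{\bm x},\pi)\le C\theta+C\|p_{\theta^2}*\nu\|_{H^{-1}}
 \le C\theta+C\max\{1,\theta^{1-s/2}\}\|\nu\|_{\ell_N}.
\]
We may assume $\D_N\le1$. Take $\theta=\ell_N$ if $s\le2$, and
$\theta=\D_N^{1/s}$ if $s>2$.
\end{proof}

\section{Liouville structure and time-averaged sampling}\label{sec:liouville}

The vector field of \eqref{eq:system} is $C^1$ on $\mathcal D_N$. Hence
$\Phi_t$ is a $C^1$ diffeomorphism onto its image. We compute its Jacobian
relative to a moving product measure.

\begin{lemma}[Jacobian identity]\label{lem:jacobian}
Let $\rho$ be as in Theorem \ref{thm:chaos}, and put
$u_t=\nabla\log(\rho_t/\pi)$. For $\bm x\in\mathcal D_N$,
\begin{equation}\label{eq:jacobian}
 \log\frac{\rho_T^{\otimes N}(\Phi_T\bm x)\det D\Phi_T(\bm x)}
 {\rho_0^{\otimes N}(\bm x)}
 =N\int_0^T[G_\pi+\Gamma_{u_t}]_{\mu_t-\rho_t}\dd t .
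\end{equation}
\end{lemma}

\begin{proof}
Put
$K=G_\pi+\Gamma_{u_t}=\rho_t(x)^{-1}\nabla_x\cdot(\rho_t(x)\A(x,y))$.
Equation \eqref{eq:population} says that
$\partial_t\log\rho_t(x)=-\int K(x,y)\rho_t(y)\dd y$. By Liouville's formula,
the time derivative of the left side of \eqref{eq:jacobian} is
\[
 \sum_i\Bigl(\partial_t\log\rho_t(X_i)+\frac1N\sum_{j\ne i}K(X_i,X_j)\Bigr)
 =N\iint_{x\ne y}K\dd\mu_t(x)\dd(\mu_t-\rho_t)(y).
\]
Since $\int K(x,y)\rho_t(x)\dd x=0$ for every $y$, we may replace the first
$\mu_t$ by $\mu_t-\rho_t$.
\end{proof}

We will use the entropy inequality
\begin{equation}\label{eq:DV}
 \E_Pg\le\Ent(P\mid Q)+\log\E_Qe^g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pathwise}(1) and (2)]
Apply \eqref{eq:jacobian} with $\rho_t\equiv\pi$. A change of variables gives
\[
 \int\exp\Bigl(2N\int_0^n\F(\Phi_t\bm x)\dd t\Bigr)\dd\pi^{\otimes N}(\bm x)
 =\pi^{\otimes N}(\Phi_n\mathcal D_N)\le1 .
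\]
By Markov's inequality,
$\pi^{\otimes N}(h_N>z)\le\sum_{n\ge1}e^{-Nz-n}\le e^{-Nz}$. Therefore
$\int e^{Nh_N/2}\dd\pi^{\otimes N}\le2$, and \eqref{eq:DV} gives the bound on
$\E h_N$. For $n=\lceil T\rceil\le2T$, \eqref{eq:onsager} yields
\[
 \int_0^T\D_N\dd t\le C\int_0^n(\F+C\eps)\dd t
 \le C\Bigl(h_N+\frac nN+n\eps\Bigr).
\]
Since $1/N\le\eps$, this is \eqref{eq:pathwise}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:laws}]
The first assertion follows by taking expectations in \eqref{eq:pathwise} and
using \eqref{eq:metrics}. If $Q$ is invariant and $L>0$, then
\eqref{eq:pathwise} gives
\[
 \E_Q\min\{\D_N,L\}\le\E_Q\min\{C(h_N/T+\eps),L\}.
\]
The defect is finite $Q$-almost surely. Let $T\to\infty$ and then
$L\to\infty$.
\end{proof}

\section{Comparison with the population flow}\label{sec:chaos}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
We may assume $\mathcal H_N(0)<\infty$. Put $\ell=\ell_N$ and
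$\nu_t=\mu_t-\rho_t$. On $[0,T]$, the norms $\|u_t\|_{H^{r+1}}$ and
$\|\rho_t\|_\infty$ are bounded. For each $\Lambda\ge1$,
\[
 \|\nu\|_{\ell,-}\le\Lambda^{-1}\|\nu\|_\ell+C_\Lambda\|\nu\|_{H^{-r}}.
\]
Take $\Lambda$ and $N$ large. Then Young's inequality and Proposition
\ref{prop:twoscale} give
\begin{equation}\label{eq:absorb}
 [G_\pi+\Gamma_{u_t}]_{\nu_t}\ge-C\bigl(\|\nu_t\|_{H^{-r}}^2+\eps\bigr)
 \qquad(t\le T).
\end{equation}
In particular the left side is bounded below.

By the change-of-variables formula, the logarithm of
$\dd P_t^N/\dd\rho_t^{\otimes N}$ at $\Phi_t\bm x$ equals its initial value at
$\bm x$ minus the left side of \eqref{eq:jacobian} at time $t$. Taking
expectations,
\begin{equation}\label{eq:entropy}
 \mathcal H_N(t)=\mathcal H_N(0)
 -\int_0^t\E[G_\pi+\Gamma_{u_{t'}}]_{\nu_{t'}}\dd t' .
\end{equation}
Under $\rho_t^{\otimes N}$, Hoeffding's inequality gives
$\E\exp(cN|\hat\nu(k)|^2)\le2$ for each $k$, with an absolute constant $c$.
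Since $\sum_k\jb k^{-2r}<\infty$, Jensen's inequality gives
$\E\exp(c'N\|\nu\|_{H^{-r}}^2)\le2$ under the same law. By \eqref{eq:DV},
under $P_t^N$ we have
\begin{equation}\label{eq:weak}
 \E\|\nu_t\|_{H^{-r}}^2\le C\bigl(\mathcal H_N(t)+1/N\bigr).
\end{equation}
Part (1) follows from \eqref{eq:absorb}--\eqref{eq:weak} and Gr\"onwall's
lemma.

In part (2), $\|u_t\|_{H^{r+1}}\to0$ and $\|\rho_t\|_\infty$ is bounded. After
some time $T_0$ independent of $N$, \eqref{eq:gamma} is therefore absorbed by
\eqref{eq:twoscale} with no weak norm left over:
$[G_\pi+\Gamma_{u_t}]_{\nu_t}\ge-C\eps$. Use part (1) up to $T_0$ and
\eqref{eq:entropy} afterwards.

For part (3), fix $T$. Part (1) and \eqref{eq:weak} give, as $N\to\infty$,
\[
 H_N(T)=\mathcal H_N(T)+\E\int\log\frac{\rho_T}\pi\dd\mu_T
 \longrightarrow\Ent(\rho_T\mid\pi).
\]
Identity \eqref{eq:entropy} for the constant solution $\pi$ and
\eqref{eq:onsager} give $H_N(t)\le H_N(T)+C\eps t$ for $t\ge T$. Hence
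$\limsup_NH_N(t_N)\le\Ent(\rho_T\mid\pi)$, and we let $T\to\infty$.
Convergence in probability follows from \eqref{eq:weak} for the constant
solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Choose $r>d/2$ with $r+2<\gamma$. By \eqref{eq:cccf} and interpolation, $\rho$
is continuous in $H^{r+2}$ and converges to $\pi$ there. It stays positive
because its velocity is Lipschitz. By exchangeability and superadditivity of
entropy, $\Ent(P_{t,1}^N\mid\rho_t)\le\mathcal H_N(t)$. Apply Theorem
\ref{thm:chaos}(2), Pinsker's inequality, and \eqref{eq:cccf} with $\beta=0$.
\end{proof}

\section{The linearized flow and smooth observables}\label{sec:linear}

From now on $V$ is smooth and $\nu_t=\mu_t-\pi$. Define
\[
 \mathsf Lf:=\pi\int G_\pi(\cdot,y)f(y)\dd y
 =-\pi\,(\nabla+b)\cdot\kappa*\bigl((\nabla-b)f\bigr).
\]
For $\phi\in H^{r+2}$, the derivative of $\int\phi\dd\mu_t$ is
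$[\Gamma_{\nabla\phi}]_{\mu_t}$. Substitute $\mu_t=\pi+\nu_t$, use
\eqref{eq:centering} in $y$, and integrate by parts in $x$. This gives the
exact equation
\begin{equation}\label{eq:linearized}
 \frac{\dd}{\dd t}\langle\nu_t,\phi\rangle
 =-\langle\mathsf L\nu_t,\phi\rangle+[\Gamma_{\nabla\phi}]_{\nu_t}.
\end{equation}

\begin{lemma}[Spectral scale]\label{lem:spectral}
The mean-zero functions in $L^2(\pi^{-1}\dd x)$ have an orthonormal basis of
smooth eigenfunctions $e_j$ of $\mathsf L$, with bounded eigenvalues
$\alpha_j>0$. For every real $q$ and every mean-zero $f\in H^q$,
\[
 \|f\|_{H^q}^2\asymp\sum_j\alpha_j^{-2q/s}f_j^2,\qquad
 f_j:=\langle f,e_j/\pi\rangle .
\]
\end{lemma}

\begin{proof}
The difference $\mathsf L-\pi(1-\Delta)^{-s/2}$ maps $H^q$ to $H^{q+s+1}$ for
every $q$. So $\mathsf L:H^q\to H^{q+s}$ is Fredholm of index zero, and its
kernel consists of smooth functions. By \eqref{eq:centering} and Proposition
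\ref{prop:known}(3), this kernel is spanned by $\pi$, and every function in
the range has mean zero. Thus $\mathsf L$ is an isomorphism between the
mean-zero subspaces of $H^q$ and $H^{q+s}$. On the mean-zero subspace of
$L^2(\pi^{-1}\dd x)$ it is compact, symmetric and positive. This gives the
basis, and iteration gives the equivalence for $q\in s\mathbb Z$.
Interpolation gives it for all $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pathwise}(3)]
Choose $r>d/2$ so that $p:=(q-r-2)/s>1$. The defect $h_N$ does not depend on
this choice. By \eqref{eq:linearized} and \eqref{eq:gamma},
$\partial_t\nu_t=-\mathsf L\nu_t+R_t$, where $R_t$ has mean zero and
$\|R_t\|_{H^{-r-2}}\le C\D_N(\Phi_t\bm x)$. Lemma \ref{lem:spectral} gives
\[
 \|e^{-t\mathsf L}f\|_{H^{-q}}\le C(1+t)^{-p}\|f\|_{H^{-r-2}}
\]
for mean-zero $f$. Since $\|\nu_0\|_{H^{-r-2}}\le C$ and $p>1$, Duhamel's
formula yields
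\[
 \int_0^T\|\nu_t\|_{H^{-q}}\dd t\le C+C\int_0^T\D_N(\Phi_t\bm x)\dd t .
\]
Now apply \eqref{eq:pathwise}.
\end{proof}

\section{Removing the time average}\label{sec:last}

A time-averaged bound controls the last iterate if some energy decreases along
the flow. This principle is used in \cite{TdH2}, where the kernel is designed
to produce such an energy. For \eqref{eq:system} it applies directly when the
target is uniform.

\begin{proof}[Proof of Theorem \ref{thm:last}(3)]
Take $r=q-1$ and $\ell=\ell_N$. Since $b=0$, \eqref{eq:system} is a gradient
flow of $[\kappa]_{\nu}=N^{-2}\sum_{i\ne j}\kappa(X_i-X_j)$, which therefore
decreases. By Lemma \ref{lem:split},
\[
 [\kappa]_\nu=\kappa^\lr(\nu\otimes\nu)
 +\frac1{N^2}\sum_{i\ne j}\psi_1(X_i-X_j)+O(\eps).
\]
Hence $c\|\nu\|_{H^{-q}}^2-C\eps\le[\kappa]_\nu\le C\D_N$. Bound
$[\kappa]_{\nu_t}$ by its average over $[0,t]$ and use \eqref{eq:pathwise}.
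\end{proof}

For a general target we construct an energy that may grow, but only at a rate
controlled by the entropy dissipation. The argument is modelled on
Ladyzhenskaya's estimate for the planar Navier--Stokes equations \cite{Lad}.

\subsection{An almost monotone energy for \texorpdfstring{$d\le2$}{d at most 2}}

Let $d\le2$. Then $a>d/2$ and $\kappa$ is continuous. We take $r=a$, so that
\begin{equation}\label{eq:weight}
 \omega_\ell(k)\asymp\jb k^{-2a}\min\{\jb k,1/\ell\}^2 .
\end{equation}
Fix $\ell\in[\ell_N,\ell_0]$ and put
\begin{gather*}
 E:=\kappa(\nu\otimes\nu)\asymp\|\nu\|_{H^{-a}}^2,\qquad
 Z:=\|\nu\|_{H^{-2a}},\qquad D:=\|\nu\|_\ell^2+\ell^s,\\
 \Theta:=ZE^{1/2}D^{1/2}+ED .
\end{gather*}
Call a distribution $f$ \emph{controlled} if $\|f\|_{H^{-2a}}\le CZ$,
$\|f\|_{H^{-a}}\le CE^{1/2}$ and $\|f\|_\ell\le CD^{1/2}$. Suppose that a
linear operator, defined on mean-zero distributions, is bounded on every
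$H^q$. Then it sends $\nu$ to a controlled distribution. For the third bound,
split $\nu$ at frequency $1/\ell$ and use \eqref{eq:weight}.

\begin{lemma}[Trilinear estimate]\label{lem:trilinear}
Let $f_1,f_2,f_3$ be controlled. Let $k_{\min}$ and $k_{\max}$ be a shortest
and a longest vector among $k_1,k_2,k_3$. Then
\[
 \sum_{k_1+k_2+k_3=0}\jb{k_{\min}}^{-2a}\jb{k_{\max}}^{-2a}
 \prod_{i=1}^3|\hat f_i(k_i)|\le C\Theta .
\]
\end{lemma}

\begin{proof}
By symmetry we may restrict to $|k_1|\le|k_2|\le|k_3|$, and then
$|k_3|\le2|k_2|$. For dyadic $\Lambda\ge1$, let $m_{i,\Lambda}$ be the
$H^{-a}$ norm of the part of $f_i$ with $\Lambda\le\jb k<4\Lambda$. By
Cauchy--Schwarz in $k_2$, the terms with $\Lambda\le\jb{k_2}<2\Lambda$
contribute at most
\[
 m_{2,\Lambda}\,m_{3,\Lambda}\sum_{\jb k<2\Lambda}\jb k^{-2a}|\hat f_1(k)| .
\]
In this last sum, the frequencies $\jb k\le1/\ell$ contribute at most
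$C\min\{\Lambda,1/\ell\}^{d/2}Z$. The other frequencies occur only if
$2\Lambda>1/\ell$, and they contribute at most $C\ell^{a-d/2}E^{1/2}$. Since
$d\le2$, the sum is at most $C\min\{\Lambda,1/\ell\}(Z+\ell^aE^{1/2})$. By
\eqref{eq:weight},
\[
 \sum_\Lambda\min\{\Lambda,1/\ell\}\,m_{2,\Lambda}\,m_{3,\Lambda}
 \le CE^{1/2}D^{1/2}.
\]
Finally, $\ell^a\le\ell^{s/2}\le D^{1/2}$.
\end{proof}

\begin{proposition}[From an average to an endpoint]\label{prop:gronwall}
Let $d\le2$, $\ell_N\le\ell\le\ell_0$ and $0\le t_1<t_2$. Put
$\Sigma:=\int_{t_1}^{t_2}(\|\nu_t\|_\ell^2+\ell^s)\dd t$. Every solution of
\eqref{eq:system} satisfies
\[
 \|\nu_{t_2}\|_{H^{-a}}^2\le\frac{C\,\Sigma\,e^{C\Sigma}}{t_2-t_1}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the Riesz energy.} Put $w=\kappa*(b\nu)$ and
\[
 g_i=\frac1N\sum_{j\ne i}\nabla\kappa(X_i-X_j)-\nabla\kappa*\pi(X_i),\qquad
 w_i=w(X_i)-\frac{\kappa(0)}Nb(X_i).
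\]
Since $b\pi=\nabla\pi$, the system reads $\dot X_i=-g_i+w_i$. Therefore
\[
 E'=\frac2N\sum_ig_i\cdot\dot X_i\le\frac1{2N}\sum_i|w_i|^2
 \le\int|w|^2\dd\pi+\int|w|^2\dd\nu+CN^{-2}.
\]
The first integral is at most $CZ^2$. Expand the second in Fourier series, as
a trilinear form in $\nu,b\nu,b\nu$. Its multiplier is
$O(\jb{k_2}^{-2a}\jb{k_3}^{-2a})$, and one of $k_2,k_3$ has length at least
$|k_{\max}|/2$. Lemma \ref{lem:trilinear} applies and gives
\begin{equation}\label{eq:E1}
 E'\le C(Z^2+\Theta+N^{-2}).
\end{equation}

\emph{Step 2: a weaker energy that dissipates $Z^2$.} Let $\beta=(2a+2)/s$ and
\[
 E_2:=\sum_j\alpha_j^\beta\nu_j^2,\qquad\phi:=\pi^{-1}\mathsf L^\beta\nu,\qquad
 u:=\nabla\phi .
\]
By Lemma \ref{lem:spectral}, $E_2\asymp\|\nu\|_{H^{-a-1}}^2$ and
$f:=(1-\Delta)^{a+1}\phi$ is controlled. In particular $\phi\in H^{a+2}$ and
$|\hat u(k)|\le\jb k^{-2a-1}|\hat f(k)|$. The curve $t\mapsto\nu_t$ is $C^1$
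in $H^{-a-1}$, and $1+\beta=4a/s$. So \eqref{eq:linearized} gives
\[
 E_2'=-2\sum_j\alpha_j^{1+\beta}\nu_j^2+2[\Gamma_u]_\nu
 \le-cZ^2+2[\Gamma_u]_\nu .
\]
The field $u$ is Lipschitz and $\sigma<2$. Hence $\mathsf C_u$ extends
continuously by zero to the diagonal, and \eqref{eq:sym} becomes
\[
 [\Gamma_u]_\nu=\frac12\mathsf C_u(\nu\otimes\nu)+\int u\cdot w\dd\nu
 -\frac{\kappa(0)}N\int u\cdot b\dd\mu .
\]
The last term is at most
$CN^{-1}(\|u\|_{L^2}+\|u\|_{H^a}E^{1/2})\le CN^{-1}(Z+E)$ in absolute value.
The middle term is $O(\Theta)$, as in Step 1.

The first term is a trilinear form in $f,\nu,\nu$, supported on
$k_2,k_3\ne0$. Its multiplier is bounded by
\[
 C\jb{k_1}^{-2a-1}\bigl|k_2|k_2|^{-2a}+k_3|k_3|^{-2a}\bigr|.
\]
If $|k_1|\le|k_2|/2$, then $|k_2|\asymp|k_{\max}|$, and the mean value theorem
bounds this by $C\jb{k_1}^{-2a}\jb{k_{\max}}^{-2a}$. Otherwise
$|k_1|\ge|k_{\max}|/3$, and it is bounded by
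$C\jb{k_{\max}}^{-2a-1}\jb{k_{\min}}^{1-2a}$. In both cases Lemma
\ref{lem:trilinear} applies. The Fourier expansion is justified by mollifying
$\nu$, because $\mathsf C_u$ is continuous and the series converges
absolutely. We conclude that
\begin{equation}\label{eq:E2}
 E_2'\le-cZ^2+C\Theta+CN^{-1}(Z+E).
\end{equation}

\emph{Step 3: combination.} Put $\mathcal E=E+KE_2+1/N$, with $K$ a large
constant. Then \eqref{eq:E1}, \eqref{eq:E2} and Young's inequality give
\[
 \mathcal E'\le C\bigl(ED+E/N+N^{-2}\bigr)\le CD\,\mathcal E ,
\]
because $1/N\le\ell^s\le D$. Hence
$\mathcal E(t_2)\le e^{C\Sigma}\mathcal E(t)$ for $t\in[t_1,t_2]$. Average over
$t$ and use $E\le\mathcal E\le CD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:last}(2)]
Take $\ell=\ell_N$ and $[t_1,t_2]=[0,t]$. By \eqref{eq:pathwise},
$\Sigma\le C(h+\eps t)$.
\end{proof}

\subsection{A spacing entropy on the circle}

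When $d=1$, the joint entropy can be replaced by a function of the
configuration, a version of the spacing estimator of entropy \cite{Vas}. It
becomes bounded after an initial layer, whatever the starting point, and it
remains bounded forever.

Here $s=1-\sigma$ and still $r=a$. The particles never collide, so we may
label them cyclically once and for all. Fix an integer $n\ge1$ with
$\ell:=n/N\le\ell_0$. Let $A_i$ be the arc from $X_i$ to $X_{i+n}$, and put
\[
 S:=-\frac1N\sum_i\log\frac{\pi(A_i)}\ell .
\]
The arcs cover almost every point exactly $n$ times. So $\sum_i\pi(A_i)=n$,
and $S\ge0$ by Jensen's inequality.

\begin{lemma}[Spacing dissipation]\label{lem:spacing}
After decreasing $\ell_0$, every solution satisfies
\begin{equation}\label{eq:spacing}
 S'\le-c\|\nu\|_\ell^2-c\,\ell^se^{\sigma S}+C\ell^s .
\end{equation}
\end{lemma}

\begin{proof}
Now $\kappa\in W^{2,1}\subset C^1$ and $\kappa'(0)=0$. With
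$v=\int\A(\cdot,y)\dd\mu(y)$ we therefore have
\[
 \dot X_i=v(X_i)-\frac{\kappa(0)}Nb(X_i),\qquad
 (\pi v)'=\pi\int G_\pi(\cdot,y)\dd\mu(y).
\]
Let $\pi_i$ be $\pi$ conditioned on $A_i$, and let
$\tilde\rho=N^{-1}\sum_i\pi_i$. Differentiating $\pi(A_i)$, and using
$|(\pi b)'|\le C\pi$ and \eqref{eq:centering}, we find
\begin{equation}\label{eq:Sprime}
 S'=-G_\pi(\tilde\rho\otimes\mu)+O(1/N)
 =-G_\pi\bigl((\tilde\rho-\pi)\otimes\nu\bigr)+O(1/N).
\end{equation}

Consider first the long-range part. The measure $\pi_i-\delta_{X_i}$ has a
primitive bounded by $\mathbf 1_{A_i}$. Hence
$\|\tilde\rho-\mu\|_{H^{-1}}\le\ell$. Since
$\omega_\ell(k)\le\ell^{s-2}\jb k^{-2}$, we get
$\|\tilde\rho-\mu\|_\ell^2\le\ell^s$. Lemma \ref{lem:coercive} then gives
\begin{equation}\label{eq:Slr}
 G_\pi^\lr\bigl((\tilde\rho-\pi)\otimes\nu\bigr)\ge c\|\nu\|_\ell^2-C\ell^s .
\end{equation}

For the short-range part, \eqref{eq:short}, \eqref{eq:Gsr} and
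$p_{2\ell^2}\le C/\ell$ show that $G_\pi^\sr\ge\psi_0/2-C\ell^s$ for small
$\ell_0$. The terms containing $\pi$ are $O(\ell^s)$ by \eqref{eq:Gsr}. Thus
\begin{equation}\label{eq:Ssr}
 G_\pi^\sr\bigl((\tilde\rho-\pi)\otimes\nu\bigr)
 \ge\tfrac12\psi_0(\tilde\rho\otimes\mu)-C\ell^s .
\end{equation}
Each arc has $\mu(A_i)\ge\ell$, and $\psi_0(z)\ge c|z|^{-\sigma}$ for
$|z|\le\ell$. Therefore
\[
 \psi_0(\tilde\rho\otimes\mu)
 \ge\frac{c\,\ell}N\sum_{i:\,|A_i|\le\ell}|A_i|^{-\sigma}
 \ge c\,\ell^s\Bigl(\frac1N\sum_i\Bigl(\frac\ell{|A_i|}\Bigr)^\sigma-1\Bigr)
 \ge c\,\ell^se^{\sigma S}-C\ell^s .
\]
The last step uses $|A_i|\le C\pi(A_i)$ and Jensen's inequality. Combine this
with \eqref{eq:Sprime}--\eqref{eq:Ssr} and $1/N\le\ell^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:last}(1)]
By \eqref{eq:spacing}, the function $y=e^{-\sigma S}>0$ satisfies
$y'\ge\ell^s(c-Cy)$. Hence $S(t)\le C$ for all $t\ge\ell^{-s}/2$, independently
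of $S(0)$. For $t\ge\ell^{-s}$, integrate \eqref{eq:spacing} over
$[t-\ell^{-s}/2,t]$ and use $S\ge0$. This gives $\Sigma\le C$ on that
interval, so Proposition \ref{prop:gronwall} yields
$\|\nu_t\|_{H^{-a}}^2\le C\ell^s$.

Given a large $t$, choose $n=\lceil Nt^{-1/s}\rceil$. Then
$t^{-1/s}\le\ell\le t^{-1/s}+1/N\le\ell_0$. Thus $t\ge\ell^{-s}$ and
$\ell^s\le1/t+\eps$, as required. For bounded $t$ the claim is trivial,
because $\|\nu_t\|_{H^{-a}}\le C$.
\end{proof}

\section{Open directions}

\begin{enumerate}
\item For $d\ge3$ and a nonuniform target, our last-iterate theorem relies on
entropy convergence of the population flow, which to our knowledge is proved
only near $\pi$. The argument of Section \ref{sec:last} does not extend,
because the proof of Lemma \ref{lem:trilinear} produces the factor
$\Lambda^{d/2}$ where only $\Lambda$ is available.

\item For $d\ge2$ and a nonuniform target, we do not control the last iterate
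much beyond time $\eps^{-1}$. Since $\inf\F\asymp-\eps$, a lower bound on the
energy alone cannot keep the joint entropy bounded for longer. A
higher-dimensional substitute for Lemma \ref{lem:spacing} would be needed.

\item We do not claim that the exponent in \eqref{eq:super} is optimal, nor
the $W_2$ rate when $a<2$.
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{BBK} K.~Balasubramanian, S.~Banerjee and A.~Korba.
Uniform-in-time propagation-of-chaos for Stein variational gradient descent.
arXiv:2607.00149, 2026.

\bibitem{BBG} S.~Banerjee, K.~Balasubramanian and P.~Ghosal.
Improved finite-particle convergence rates for Stein variational gradient
descent. arXiv:2409.08469, 2024.

\bibitem{BK} S.~Banerjee and D.~Kim.
Quantitative target convergence and uniform-in-time propagation of chaos for
Langevin-regularized SVGD. arXiv:2608.28827, 2026.

\bibitem{CCCF} L.~Chizat, M.~Colombo, R.~Colombo and X.~Fern\'andez-Real.
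Quantitative local convergence of mean-field Stein variational gradient flow.
arXiv:2605.09456, 2026.

\bibitem{HSSS} D.~Hardin, E.~Saff, B.~Simanek and Y.~Su.
Next order energy asymptotics for Riesz potentials on flat tori.
\emph{Int. Math. Res. Not.}, 2017.

\bibitem{HRS} E.~Hess-Childs, M.~Rosenzweig and S.~Serfaty.
A sharp commutator estimate for all Riesz modulated energies.
arXiv:2511.13461, 2025.

\bibitem{JW} P.-E.~Jabin and Z.~Wang.
Quantitative estimates of propagation of chaos for stochastic systems with
$W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214, 2018.

\bibitem{Jar} C.~Jarzynski.
Nonequilibrium equality for free energy differences.
\emph{Phys. Rev. Lett.} 78, 1997.

\bibitem{Lad} O.~A.~Ladyzhenskaya.
\emph{The Mathematical Theory of Viscous Incompressible Flow}.
Gordon and Breach, 1969.

\bibitem{Liu} Q.~Liu.
Stein variational gradient descent as gradient flow. \emph{NeurIPS}, 2017.

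\bibitem{LW} Q.~Liu and D.~Wang.
Stein variational gradient descent: a general purpose Bayesian inference
algorithm. \emph{NeurIPS}, 2016.

\bibitem{LLN} J.~Lu, Y.~Lu and J.~Nolen.
Scaling limit of the Stein variational gradient descent: the mean field
regime. \emph{SIAM J. Math. Anal.} 51, 2019.

\bibitem{NRS} Q.-H.~Nguyen, M.~Rosenzweig and S.~Serfaty.
Mean-field limits of Riesz-type singular flows.
\emph{Ars Inven. Anal.}, Paper No.~4, 2022.

\bibitem{Pey} R.~Peyre.
Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of
Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24, 2018.

\bibitem{Ser} S.~Serfaty.
Mean field limit for Coulomb-type flows. \emph{Duke Math. J.} 169, 2020.

\bibitem{SM} J.~Shi and L.~Mackey.
A finite-particle convergence rate for Stein variational gradient descent.
\emph{NeurIPS}, 2023.

\bibitem{TdH} T.~Teolis and M.~V.~de Hoop.
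Riesz-kernel Stein variational gradient descent: renormalized entropy and
long-time particle limits. arXiv:2607.14527, 2026.

\bibitem{TdH2} T.~Teolis and M.~V.~de Hoop.
Target-adapted Green--Bessel SVGD: uniform-in-time propagation of chaos and
last-iterate consistency. arXiv:2609.08122, 2026.

\bibitem{Vas} O.~Vasicek.
A test for normality based on sample entropy.
\emph{J. Roy. Statist. Soc. Ser. B} 38, 1976.

\end{thebibliography}
\end{document}
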